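\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\score}{\mathrm{score}}

\title{A Short Proof of the Adaptivity Tradeoff\\
for Stochastic Submodular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic submodular cover asks for the cheapest way, in expectation, to
probe random items until a submodular function reaches its maximum value $Q$.
For independent items, Ghuge, Gupta and Nagarajan showed that $r$ rounds of
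adaptivity suffice to come within a factor $O(Q^{1/r}\log Q)$ of the best
fully adaptive solution. We give a short, self-contained proof of this
theorem, based on one elementary inequality about random sets. The proof
yields the stronger factor $48\,rQ^{1/r}$, which is tight up to a constant for
each fixed $r$. In particular, the adaptivity gap of stochastic set cover on
$d$ objects is $\Theta(d)$. The same outline recovers their guarantee for
correlated items.
\end{abstract}

\section{Introduction}

Many covering tasks have diminishing returns. A new sensor adds little to a
region that is already well monitored, and a diagnostic test rules out fewer
conditions once other tests have been run. Often the effect of an action is
also unknown until the action has been paid for. \emph{Stochastic submodular
cover} models both features: we probe random items, at a cost, until their
outcomes bring a submodular function to its maximum.

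An optimal solution may have to revise its plan after every probe. Agarwal,
Assadi and Khanna~\cite{AAK19} studied what is lost when only $r$ plans, or
\emph{rounds}, are allowed. Ghuge, Gupta and Nagarajan~\cite{GGN21} then proved
that the loss is at most a factor $O(Q^{1/r}\log Q)$, where $Q$ is the maximum
of the function. Their algorithm is a simple greedy rule, but its analysis has
several layers. This raises a question: \emph{does the tradeoff between rounds
and cost have a proof as simple as the algorithm?} We give such a proof. With a
small change to the greedy rule, it also gives a better bound.

\subsection{Results and Techniques}

Let $f:2^U\to\mathbb{Z}_{\ge0}$ be monotone and submodular, with $Q=f(U)\ge1$.
Write $\OPT$ for the least expected cost of a fully adaptive solution. Formal
definitions are in \S\ref{sec:defs}.

\begin{theorem}[Independent Items]\label{thm:main}
For every integer $r\ge1$, stochastic submodular cover has an $r$-round
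adaptive algorithm of expected cost at most $48\,rQ^{1/r}\cdot\OPT$.
\end{theorem}

The main theorem of~\cite{GGN21} follows.

\begin{corollary}[Theorem 1.1 of \cite{GGN21}]\label{cor:main}
For all $r\ge1$ and $Q\ge2$, expected cost $O(Q^{1/r}\log Q)\cdot\OPT$ is
achievable in $r$ rounds.
\end{corollary}

This is immediate for $r\le\lceil\ln Q\rceil$. For larger $r$, use only
$\lceil\ln Q\rceil$ rounds, which gives a ratio of at most
$144\lceil\ln Q\rceil$. As in~\cite{GGN21}, sampling gives an implementation
whose running time is polynomial in the number of items and the ratio of the
largest to the smallest cost (Appendix~\ref{app:sampling}).

For each fixed $r$, Theorem~\ref{thm:main} matches the $\Omega(Q^{1/r}/r^3)$
lower bound of~\cite{AAK19} up to a constant. For stochastic set cover on $d$
objects, the case $r=1$ bounds the adaptivity gap by $48d$, which matches the
$\Omega(d)$ lower bound of Goemans and Vondr\'ak~\cite{GV06}.

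We also treat correlated items whose joint distribution has support size $s$.

\begin{theorem}[Correlated Items]\label{thm:scn}
For every integer $r\ge1$, scenario submodular cover has an $r$-round adaptive
algorithm of expected cost at most $16\,rs^{1/r}(3+\ln Q)\cdot\OPT$.
\end{theorem}

This implies the ratio $O(s^{1/r}(\log s+r\log Q))$
of~\cite[Theorem~1.3]{GGN21}. (When $Q=1$ and $s\ge2$, use at most
$\lceil\ln s\rceil$ rounds.)

\subsubsection{Techniques}

We keep the algorithmic framework of~\cite{GGN21}. Each round lists the items
greedily by a score, and probes them in order until the \emph{deficit}, which
is $Q$ minus the value obtained so far, has shrunk by a factor $Q^{1/r}$. The
difficulty is to show that some item has a high score. Different outcomes of
the items already listed may call for different next items, and the list must
serve all of these outcomes at once.

The proof in~\cite{GGN21} cuts time into doubling phases, groups outcomes into
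scales by their deficit, and separates good scales from bad ones. For each
outcome it replaces the conditional optimum by a non-adaptive set of items,
using the adaptivity gap theorem for stochastic submodular
maximization~\cite{BSZ19}. It merges these sets within each good scale by a
sampling argument from~\cite{AAK19}, and then merges the scales.

From that sampling argument we keep one idea: the marginal values of successive
independent samples telescope to at most $Q$. We apply it to copies of the set
of \emph{elements that the optimum finds}, rather than to sets of items
(Lemma~\ref{lem:decouple}). The other layers then become unnecessary.
\begin{itemize}
\item The value of such a copy is bounded directly by item scores, so no
adaptivity gap theorem is needed.
\item The number of copies may depend on the deficit, so there are no scales.
This also suggests dividing marginal values by the \emph{square} of the
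deficit, which saves the logarithm.
\item The resulting inequality is linear in the probability that the optimum
finishes within a budget, so there is no split into good and bad cases.
\end{itemize}
Finally, a single weighted sum over the list replaces the phases.

\subsection{Related Work}

Wolsey~\cite{W82} proved a logarithmic guarantee for deterministic submodular
cover. For independent items and full adaptivity, an $O(\log Q)$ ratio follows
from~\cite{INZ12}, and the greedy ratio was sharpened to $1+\ln Q$
in~\cite{HKP21}. For stochastic set cover, \cite{GV06} placed the adaptivity
gap between $\Omega(d)$ and $O(d^2)$. The upper bound became near-linear
in~\cite{AAK19}, with a logarithmic dependence on the number and cost of the
items, and $O(d\log d)$ in~\cite{GGN21}. We know of no later simplification or
improvement of the bound of~\cite{GGN21} for independent items. Our comparisons
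and theorem numbers refer to its arXiv version.

Several of our ingredients have earlier sources. Marginal values are normalized
by the deficit in~\cite{AG11,INZ12}, and \cite{INZ12,GGN21} compare the
non-completion probabilities of the algorithm and the optimum. Making this
comparison at all times, without doubling phases, is an idea we take
from~\cite{ACN22}. It was applied to limited adaptivity with scenarios
in~\cite{TGN23}, and our sum~\eqref{eq:sum} is a discrete form of it. That a
policy's decision to probe an item is independent of the item's value is a
standard observation; see~\cite{DGV08}. Independent runs of the optimal policy
are also used to bound adaptivity gaps in~\cite{GNS17,BSZ19}.

Scenario submodular cover was introduced in~\cite{GHKL16}. Our treatment uses
the ``stem'' argument of~\cite{NKN20,GGN21}. Only the weights and the shorter
accounting differ from theirs.

\section{Definitions}\label{sec:defs}

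There are $m$ items. Item $e\in[m]$ has a cost $c_e>0$ and a random value $X_e$
in the finite set $U$, which is revealed when we pay to probe
$e$.\footnote{Items of cost zero can be placed at the head of the list and
omitted from the sums in~\eqref{eq:sum}. The proofs also apply unchanged when
each $X_e$ is a subset of $U$ and $X_A=\bigcup_{e\in A}X_e$, as in stochastic
set cover.} For $A\subseteq[m]$, let $X_A=\{X_e:e\in A\}$. A solution probes
items until the probed set $A$ satisfies $f(X_A)=Q$. As usual, we assume that
$f(X_{[m]})=Q$ always holds. We fix a deterministic optimal adaptive solution
and let $C$ be its random cost, so $\OPT=\E[C]$.

\begin{definition}[\cite{AAK19,GGN21}]
An \textbf{$r$-round adaptive} solution has at most $r$ rounds. At the start of
a round it orders the unprobed items, using everything observed so far. It then
follows that order until a stopping rule ends the round. A one-round solution
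is called \textbf{non-adaptive}.
\end{definition}

In \emph{stochastic submodular cover} the $X_e$ are independent. In
\emph{scenario submodular cover} the vector $(X_1,\dots,X_m)$ is drawn from an
explicit distribution on $s$ vectors, called scenarios. The \emph{adaptivity
gap} is the worst ratio of the best non-adaptive expected cost to $\OPT$.

We write $f_S(Z)=f(S\cup Z)-f(S)$. The function $f_S$ is monotone and
submodular with $f_S(\emptyset)=0$, and hence subadditive. Moreover, for all
$S,W,Z\subseteq U$,
\begin{equation}\label{eq:triangle}
f_S(Z)\ \le\ f_S(W\cup Z)\ =\ f_S(W)+f_{S\cup W}(Z)\ \le\ f_S(W)+f_W(Z).
\end{equation}

\section{Stochastic Submodular Cover}\label{sec:indep}

The items are independent in this section and the next. The work of one round
is captured by the following partial covering result.

\begin{theorem}\label{thm:partial}
For every $\delta\in(0,1]$, there is a non-adaptive algorithm that always
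brings the deficit below $\delta Q$ and has expected cost at most
$(48/\delta)\cdot\OPT$.
\end{theorem}

Suppose that the items in $P\subseteq[m]$ have been listed. Their outcome
$S=X_P$ and its deficit $D=Q-f(S)$ are random. For $e\notin P$, define the
random \emph{gain} and the deterministic \emph{score}
\begin{equation}\label{eq:score}
\gamma(e,P)=
\begin{cases}
\delta Q\cdot f_S(X_e)/D^2 & \text{if } D\ge\delta Q,\\
0 & \text{otherwise,}
\end{cases}
\qquad\qquad
\score(e,P)=\frac{\E[\gamma(e,P)]}{c_e}.
\end{equation}

\begin{algorithm}[ht]
\caption{Partial covering with parameter $\delta$}\label{alg:partial}
\begin{algorithmic}[1]
\State $P\gets\emptyset$
\While{$P\ne[m]$} \Comment{nothing is probed yet}
\State append to the list an item $e\notin P$ maximizing $\score(e,P)$, and
add $e$ to $P$
\EndWhile
\State probe items in list order for as long as the deficit is at least
$\delta Q$
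\end{algorithmic}
\end{algorithm}

Repeating this algorithm $r$ times gives the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=Q^{-1/r}$. At the start of a round, let $R\subseteq U$ be the set of
values seen so far. Unless $f(R)=Q$, run Algorithm~\ref{alg:partial} on the
unprobed items, with function $f_R$ and target $Q-f(R)$. After $r$ rounds the
deficit is less than $\delta^rQ=1$, so it is zero.

Condition on the history at the start of a round. The unprobed items are still
independent, with their original distributions. Running the optimal solution,
and reusing known values for free, covers $f_R$ at expected cost at most
$\E[C\mid\text{history}]$. By Theorem~\ref{thm:partial}, the round has expected
cost at most $(48/\delta)\,\E[C\mid\text{history}]$. Now average over histories
and add up the $r$ rounds.
\end{proof}

\subsection{Analysis for One Round}\label{sec:round}

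Renumber the items so that the list is $1,2,\dots,m$. Let $u_j$ be the
probability that the algorithm probes item $j$. Let
$\gamma_j=\gamma(j,[j-1])$ be the gain of this item, and let
$\sigma_j=\E[\gamma_j]/c_j$ be its score. Deficits never increase, so $j$ is
probed exactly when $Q-f(X_{[j-1]})\ge\delta Q$. Thus $\gamma_j\ge0$, and
$\gamma_j=0$ unless $j$ is probed.

\begin{lemma}[Key Lemma]\label{lem:key}
The following hold with $\rho=3/\delta$ and $H=2$.
\begin{enumerate}
\item[(a)] $u_j\le2\,\pr(C>B)+\rho B\sigma_j$ for every item $j$ and every
budget $B>0$.
\item[(b)] $\sum_j\gamma_j\le H$ for every outcome of the items.
\end{enumerate}
\end{lemma}

Part~(a) says that the score is high whenever the algorithm is much more likely
to be running than the optimum is to exceed $B$. Part~(b) limits how long this
can last.

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $T$ be the random cost of the algorithm, and let $t_j=c_1+\dots+c_j$.
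Apply~(a) with $B=t_j/(2\rho H)$, multiply by $c_j$, and sum over $j$:
\begin{equation}\label{eq:sum}
\E[T]\ =\ \sum_jc_ju_j\ \le\
2\,\E\Big[\sum_{j:\ t_j<2\rho HC}c_j\Big]
+\frac1{2H}\,\E\Big[\sum_jt_j\gamma_j\Big].
\end{equation}
The first sum on the right is at most $2\rho HC$. The second is at most $HT$
by~(b), because $\gamma_j>0$ implies $t_j\le T$. Hence
$\E[T]\le4\rho H\cdot\OPT+\E[T]/2$, that is,
\begin{equation}\label{eq:ratio}
\E[T]\ \le\ 8\rho H\cdot\OPT.
\end{equation}
Here $8\rho H=48/\delta$.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

\subsection{A Lower Bound for the Score}

Suppose that a random set $Z$ usually completes a random set $S$ to a cover,
perhaps because $Z$ was chosen after seeing $S$. We show that an independent
copy of $Z$ must still be of some use to $S$.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $S,Z$ be random subsets of $U$, with any joint distribution under which
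$D=Q-f(S)$ is always positive. Let $Z'$ be distributed as $Z$ and independent
of $(S,Z)$. Then
\[
2\,\pr\big(f(S\cup Z)=Q\big)\ \le\ 1+3Q\cdot\E\Big[\frac{f_S(Z')}{D^2}\Big].
\]
\end{lemma}

\begin{proof}
Let $Z_1,Z_2,\dots$ be copies of $Z$, independent of each other and of $(S,Z)$.
Put $W_k=Z_1\cup\dots\cup Z_k$, with $W_0=\emptyset$. By~\eqref{eq:triangle}
and subadditivity,
\[
f_S(Z)\ \le\ f_{W_k}(Z)+\sum_{i=1}^kf_S(Z_i)\qquad\text{for every }k\ge0.
\]
Sum over $k=0,\dots,K-1$, where $K=\lceil2Q/D\rceil$, and take expectations.
Since $K$ depends only on $S$ and marginal values are non-negative,
\[
\E\big[K\,f_S(Z)\big]\ \le\ \sum_{k\ge0}\E\big[f_{W_k}(Z)\big]
+\E\Big[\binom K2f_S(Z')\Big].
\]
If $f(S\cup Z)=Q$ then $Kf_S(Z)=KD\ge2Q$, so the left side is at least
$2Q\cdot\pr(f(S\cup Z)=Q)$. The pairs $(W_k,Z)$ and $(W_k,Z_{k+1})$ have the
same distribution, so $\E[f_{W_k}(Z)]=\E[f(W_{k+1})]-\E[f(W_k)]$, and the
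series telescopes to at most $Q$. Finally, $K-1\le2Q/D$ and $K\le3Q/D$, so
$\binom K2\le3Q^2/D^2$. Dividing by $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}(a)]
Let $P=[j-1]$, $S=X_P$ and $D=Q-f(S)$. The event $\calE=\{D\ge\delta Q\}$ has
probability $u_j$, which we may assume is positive. Run the optimal solution on
the same values $X_1,\dots,X_m$, halting it just before its cost would exceed
$B$. Let $A$ be the set of items \emph{outside} $P$ that it probes, and let
$Z=X_A$. Then $C\le B$ implies $f(S\cup Z)=Q$. Also, the numbers
$x_e=\pr(e\in A\mid\calE)$ satisfy $\sum_{e\notin P}x_ec_e\le B$.

For $e\notin P$, the events $\calE$ and $\{e\in A\}$ are determined by the
items other than $e$, since the decision to probe $e$ is made before $X_e$ is
seen. By subadditivity and independence, every \emph{fixed} set $V\subseteq U$
therefore satisfies
\begin{equation}\label{eq:fixed}
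\E[f_V(Z)\mid\calE]\ \le\
\sum_{e\notin P}\E\big[\one_{e\in A}\,f_V(X_e)\mid\calE\big]
\ =\ \sum_{e\notin P}x_e\,\E[f_V(X_e)].
\end{equation}
Draw $Z'$ from the distribution of $Z$ given $\calE$, independently of all the
items. Both $Z'$ and each $X_e$ with $e\notin P$ are independent of $S$. So we
may use~\eqref{eq:fixed} for each value $V$ of $S$ and average, obtaining
\[
\E\Big[\frac{f_S(Z')}{D^2}\,\Big|\,\calE\Big]
\ \le\ \sum_{e\notin P}x_e\,\E\Big[\frac{f_S(X_e)}{D^2}\,\Big|\,\calE\Big]
\ =\ \sum_{e\notin P}\frac{x_ec_e\,\score(e,P)}{\delta Q\,u_j}
\ \le\ \frac{B\sigma_j}{\delta Q\,u_j}.
\]
The last step uses the greedy choice of item $j$. Now
Lemma~\ref{lem:decouple}, applied to the distribution of $(S,Z)$ given $\calE$,
yields $2\,\pr(C\le B\mid\calE)\le1+3B\sigma_j/(\delta u_j)$. Multiplying by
$u_j$,
\[
2u_j-2\,\pr(C>B)\ \le\ 2\,\pr(C\le B\text{ and }\calE)
\ \le\ u_j+3B\sigma_j/\delta.\qedhere
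\]
\end{proof}

\subsection{An Upper Bound for the Total Gain}\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:key}(b)]
Let $\tau=\delta Q$ and $D_j=Q-f(X_{[j]})$, so that
$D_0\ge D_1\ge\dots\ge D_m\ge0$. If $D_{j-1}\ge\tau$, then
$\max(x,\tau)\le D_{j-1}$ for all $x\in[D_j,D_{j-1}]$. Therefore
\[
\sum_j\gamma_j\ =\ \sum_{j:\,D_{j-1}\ge\tau}\frac{\tau\,(D_{j-1}-D_j)}{D_{j-1}^2}
\ \le\ \int_0^\infty\frac{\tau\,dx}{\max(x,\tau)^2}\ =\ 2.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are now proved.

\paragraph{Remark.} The proof also covers the unmodified algorithm
\textsc{ParCA} of~\cite{GGN21}, whose gain is $f_S(X_e)/D$ when
$D\ge\delta Q$. That gain is at least ours, so the score of the item it selects
still bounds all the scores~\eqref{eq:score}, which is all that~(a) needs.
Part~(b) holds with $H=\int_0^Qdx/\max(x,\delta Q)=1+\ln(1/\delta)$.
So~\eqref{eq:ratio} gives the ratio $24(1+\ln(1/\delta))/\delta$, recovering
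\cite[Theorem~3.1]{GGN21}.

\section{Scenario Submodular Cover}

We turn to correlated items and Theorem~\ref{thm:scn}.

\subsection{The Algorithm}

As in~\cite{GGN21}, a round must either cover $f$ or rule out most scenarios.
Given the listed items $P$, define $S$ and $D$ as before. Let $N$ be the number
of scenarios that agree with the realized one on every item of $P$, and let
$N_e$ be the corresponding number for $P\cup\{e\}$. Call the realized scenario
\emph{live} if $N\ge\delta s$ and $D>0$. Set
\[
\gamma(e,P)=\frac{\delta s}{N}\left(\frac{N-N_e}{N}+\frac{f_S(X_e)}{D}\right)
\]
if it is live, and $\gamma(e,P)=0$ otherwise. Build the list as in
Algorithm~\ref{alg:partial}, using this gain. Then probe until $f$ is covered
or fewer than $\delta s$ scenarios agree with the observations. Each score is a
sum over the $s$ scenarios, so the algorithm runs in polynomial time.

\subsection{Analysis for One Round}

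Define $u_j$, $\gamma_j$ and $\sigma_j$ as in \S\ref{sec:round}. Again
$\gamma_j\ge0$, and $\gamma_j=0$ unless $j$ is probed.

\begin{lemma}\label{lem:scn}
Statements (a) and (b) of Lemma~\ref{lem:key} hold for this algorithm with
$\rho=2/\delta$ and $H=3+\ln Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scn}]
The derivation of~\eqref{eq:ratio} from (a) and (b) did not use independence.
So one round has ratio at most $16(3+\ln Q)/\delta$. Run $r$ rounds with
$\delta=s^{-1/r}$, each on the residual function and the conditional
distribution of the remaining scenarios. If $f$ were still uncovered, fewer
than $\delta^rs=1$ scenarios would remain, which is impossible. As before, each
residual instance has optimum at most $\E[C\mid\text{history}]$. Averaging and
adding up the rounds gives the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scn}]
(a) Let $P=[j-1]$, and partition the scenarios into classes by their values on
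the items of $P$. Fix a class $Y$ of live scenarios. For each item $e$, let
$y_e$ be a value that $X_e$ takes in the largest number of scenarios of $Y$.
Simulate the optimal solution, answering each probe $e$ with $y_e$. Halt just
before the cost would exceed $B$, or once the answers fit no scenario. Let $A$
be the set of items outside $P$ that are probed. This set is not random, and it
costs at most $B$.

Consider a scenario in $Y$ for which $C\le B$. If $X_e\ne y_e$ for some
$e\in A$, then $N_e\le N/2$. Otherwise the simulation is the complete run of
the optimum on this scenario, so $\sum_{e\in A}f_S(X_e)\ge f_S(X_A)=D$. In both
cases $\sum_{e\in A}\gamma(e,P)\ge\delta s/(2|Y|)$. By the greedy choice of $j$,
\[
B\sigma_j\ \ge\ \sum_{e\in A}\E[\gamma(e,P)]\ \ge\
\frac{\delta s}{2|Y|}\cdot\pr(\text{the scenario is in $Y$ and }C\le B).
\]
Multiply by $2|Y|/(\delta s)$ and sum over the live classes. Their sizes add up
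to at most $s$ and their probabilities add up to $u_j$. Hence
$2B\sigma_j/\delta\ge u_j-\pr(C>B)$.

(b) The terms $\delta s\,(N-N_e)/N^2$ add up to at most $2$ along the list, by
the calculation in \S\ref{sec:upper} with scenario counts in place of deficits
and $\tau=\delta s$. The other term of $\gamma_j$, when nonzero, is at most
$(D_{j-1}-D_j)/D_{j-1}$ with $D_{j-1}\ge1$. These terms add up to at most
$\int_0^Qdx/\max(x,1)=1+\ln Q$.
\end{proof}

\appendix

\section{Estimating the Scores}\label{app:sampling}

Algorithm~\ref{alg:partial} uses exact expectations. Given a value oracle for
$f$ and samples from the item distributions, empirical averages work almost as
well. Scale the costs so that the smallest is $1$, and let $L=\sum_ec_e$. We
may assume $f(\emptyset)<Q$, so that $\OPT\ge1$.

Estimate each of the at most $m^2$ required scores from
$n=\lceil m^4L^4\rceil$ fresh samples. The gains~\eqref{eq:score} lie in
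$[0,1]$, so each estimate has expected absolute error at most $1/(2\sqrt n)$,
whatever the earlier choices were. The sum $\varepsilon$ of all the absolute
errors thus satisfies $\E[\varepsilon]\le1/(2L^2)$.

Condition on the samples, which fixes the list. At step $j$, every unlisted
item has true score at most $\sigma_j+\varepsilon$. Hence
Lemma~\ref{lem:key}(a) holds with $\sigma_j+\varepsilon$ in place of
$\sigma_j$, and part~(b) is unaffected. The right side of~\eqref{eq:sum} grows
by $\frac{\varepsilon}{2H}\sum_jc_jt_j\le\varepsilon L^2/4$, so the
bound~\eqref{eq:ratio} grows by at most $\varepsilon L^2/2$. Averaging over the
samples, the expected cost is at most
\[
(48/\delta)\cdot\OPT+1/4\ \le\ (49/\delta)\cdot\OPT.
\]
Each round probes at least one item, so at most $m$ rounds are run.
Theorem~\ref{thm:main} therefore holds, with $49$ in place of $48$, for a
randomized algorithm that uses $\mathrm{poly}(m,c_{\max}/c_{\min})$ samples,
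oracle calls and arithmetic operations.

\end{document}
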